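# Polylogarithmic Regret in Infinite General-Sum Games via Higher-Order Optimism

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct uncoupled, deterministic learning dynamics whose regret in self-play is polylogarithmic in the horizon $T$ in every general-sum game of finite Littlestone dimension, however large its action sets. With $n$ players, a player of dimension $d\ge1$ has regret $O(\sqrt n\,d\log^3T)$. The best previous bound was $\widetilde O(\sqrt n\,d^{3/4}T^{1/4})$. Our bound holds on every interval of rounds, and it extends to real-valued payoffs through the sequential fat-shattering dimension. The dynamics run exponential weights over version spaces, using the higher-order predictor behind recent constant-regret results for finite games. The new ingredients are a slow branching rule for the weights and an analysis that follows clairvoyant play backward in time. A switching variant keeps the self-play bound and adds only $\widetilde O(\sqrt{dT})$ regret against an adversary.

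## 1 Introduction

A player in a repeated game faces an online learning problem whose inputs come from other learners. Regret compares its payoff with that of the best fixed action. If all players have regret at most $R$ after $T$ rounds, their average play is an $R/T$-approximate coarse correlated equilibrium (CCE).

In finite games, self-play allows far less regret than the adversarial $\sqrt T$. The dependence on the horizon fell to $T^{1/4}$ (Syrgkanis et al., 2015), then to $\log^4T$ (Daskalakis et al., 2021), and recently to a constant (Liu et al., 2026; Abbadi et al., 2026; Mai, 2026). All of these bounds grow with the number of actions.

For infinite games with binary payoffs, the natural measure of size is the Littlestone dimension $d$. It is at most $\log_2m$ with $m$ actions, but it equals one for hide-and-seek on an infinite set. Some such assumption is needed, since "guess the larger number" has no approximate equilibrium in finitely supported strategies. Daskalakis and Golowich (2022) obtained regret $\widetilde O(\sqrt n\,d^{3/4}T^{1/4})$ in this setting. That matches the first of the three steps above, and to our knowledge it has not been improved. Their result leaves the following question open.

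> *Do all games of Littlestone dimension $d$ admit uncoupled dynamics with individual regret $\mathrm{poly}(n,d,\log T)$?*

**Results.** We answer yes, in the model of Daskalakis and Golowich. Each player's regret is $O(\sqrt n\,d\log^3T)$ simultaneously on all intervals of $[T]$. Thus every window of $\widetilde O(\sqrt n\,d/\gamma)$ consecutive rounds yields a $\gamma$-CCE. We know of no earlier polylogarithmic bound on all intervals, even in finite general-sum games. For real-valued payoffs with sequential fat-shattering dimension $d(\alpha)$ at scale $\alpha$, the bound becomes $O(\sqrt n\,(d(\alpha)+1)\log^3T+\alpha T)$. We do not obtain a bound independent of $T$, and we make no claim of computational efficiency for infinite games.

**Technical overview.** The standard reduction from a Littlestone class to experts does not apply directly, for two reasons. Its experts predict functions that need not come from any mixed strategy. It also treats one example at a time, whereas the opponents play mixtures, which form a real-valued class of much larger dimension.

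We keep weights on *version spaces*, that is, subsets of the action set. We use only those whose standard prediction is nearly attained by a mixed strategy, and we show that they fractionally cover all the others. In each round, a version space passes an $\varepsilon$ fraction of its weight to descendants of lower dimension, in proportion to the opponents' probabilities. A comparator action can descend at most $d$ times, at a cost of $\ln(1/\varepsilon)$ each. With learning rate $\eta$ and cumulative squared prediction error $E^2$, this gives roughly

$$
\mathrm{Reg}\le \frac{(d+1)\ln(1/\varepsilon)}{\eta}+\frac\eta2E^2 .
$$

It remains to bound $E$. Mai (2026) predicts with cascades of exponential moving averages (EMAs), so that the error is a filtered high-order difference. That analysis terminates because there are finitely many transition indices, and it pays for repeated indices with an energy that is bounded because swap regret is nonnegative. Here there are infinitely many actions, and regret on an interval can be negative.

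We instead take a cascade of depth $k\approx\log_2T$ and bound its error outright. From the current weights, we run *clairvoyant* multiplicative weights backward in time. In that direction the update is explicit and holomorphic on a tube of width $1/\sqrt n$, whatever the number of actions. The filter therefore reduces the resulting payoff sequence to size $O(4^{-k})$. Actual play departs from this reference only through prediction errors and the $\varepsilon$-branching. We obtain $E\le O(k^{3/2})+E/4$, which closes the argument.

**Contributions relative to prior work.** The predictor, the pairing of a potential bound with a self-referential prediction bound, and the use of independence across players to obtain $\sqrt n$ follow Mai (2026). The EMA cascade originates with Liu et al. (2026). High-order smoothness of self-play is due to Daskalakis et al. (2021) and was sharpened by Ha (2026). Dagan et al. (2026) also obtain $\sqrt n$ by a complex extension. Clairvoyant updates are due to Piliouras et al. (2022), and Cauchy estimates on shrinking domains are standard in averaging theory (Benettin and Giorgilli, 1994).

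On the learning side, we build on the Standard Optimal Algorithm (Littlestone, 1988), the experts of Ben-David et al. (2009), and fractional covers (Alon et al., 2021). The minimax dichotomy in Lemma 3.1 adapts Hanneke et al. (2021) and is related to the irreducibility of Ghazi et al. (2021). Our contributions are the branching rule, which handles mixed opponents at cost $O(d\log(nT))$, and a prediction bound that tolerates arbitrary small changes to the weights.

### 1.1 Further related work

**Infinite games and proper learning.** Hanneke et al. (2021) and Daskalakis and Golowich (2022) prove minimax theorems for online learnable games. Assos et al. (2023) solve such games with best-response oracles. Chase and Mehalel (2026) give an $O(d\log T)$ mistake bound for randomized proper learning in the realizable setting. Farina et al. (2022) obtain logarithmic regret in convex games, with bounds that depend on the ambient dimension.

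**Finite games and intervals.** Optimistic learning goes back to Rakhlin and Sridharan (2013). Further constant-regret dynamics are given by Soleymani and Piliouras (2026) and Ha and Luo (2026). For finite games on the full horizon, these bounds are better than ours. Regret on intervals has been studied against adversaries (Hazan and Seshadhri, 2009; Daniely et al., 2015). Our restart term is the fixed-share step of Herbster and Warmuth (1998).

| Reference | Games | Self-play regret | Rounds covered |
|---|---|---|---|
| Daskalakis et al. (2021) | $m$ actions | $O(n\log m\log^4T)$ | $[T]$ |
| Ha (2026); Dagan et al. (2026) | $m$ actions | $O(\sqrt n\log m\log T)$ | $[T]$ |
| Liu et al. (2026); Abbadi et al. (2026) | $m$ actions | $\mathrm{poly}(n,\log m)$ | prefixes |
| Daskalakis and Golowich (2022) | dimension $d$ | $\widetilde O(\sqrt n\,d^{3/4}T^{1/4})$ | $[T]$ |
| **This work** | dimension $d$ | $O(\sqrt n\,d\log^3T)$ | all intervals |

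*Table 1: Selected bounds on individual regret under full-information feedback.*

## 2 Model and main results

There are $n\ge2$ players. Player $i$ has an arbitrary nonempty action set $A_i$ and a payoff function $u_i:\prod_jA_j\to[0,1]$, extended multilinearly. Let $Y_i=\prod_{j\ne i}A_j$. We write $\Delta(\cdot)$ for the finitely supported distributions on a set and $\|\cdot\|$ for the sup norm.

In round $t$, each player chooses $x_i^t\in\Delta(A_i)$ and observes the function $v_i^t=u_i(\cdot,x_{-i}^t)$. A player knows $n$, $T$ and its own payoff function, and nothing about the others' payoffs. In the adversarial setting, $v_i^t$ may be any *feasible* vector, meaning $u_i(\cdot,\nu)$ for some $\nu\in\Delta(Y_i)$. For an interval $I\subseteq[T]$, let

$$
\mathrm{Reg}_i(I)=\sup_{a\in A_i}\sum_{t\in I}\bigl(v_i^t(a)-\langle x_i^t,v_i^t\rangle\bigr).
$$

Consider a complete binary tree whose internal nodes carry labels $(y,c)\in Y_i\times\mathbb R$. A set $V\subseteq A_i$ *$\alpha$-shatters* the tree if, for every root-to-leaf path, some $a\in V$ has $u_i(a,y)\ge c+\alpha/2$ at each right turn and $u_i(a,y)\le c-\alpha/2$ at each left turn. The sequential fat-shattering dimension $\dim_\alpha V$ is the largest depth of such a tree, with $\dim_\alpha\emptyset=-1$.

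We assume that $d_i(\alpha)=\dim_\alpha A_i$ is finite for all $\alpha>0$. For binary payoffs and $\alpha\le1$, it equals the Littlestone dimension of the class $\{u_i(a,\cdot):a\in A_i\}$.

**Public parameters.** For $T\ge2$, set

$$
k=\lceil\log_2T\rceil,\qquad K=k+1,\qquad \eta=\frac1{16\sqrt n\,K^2},\qquad \varepsilon=\frac1{4nT}.
$$

Each player also chooses a private scale $\alpha_i\in[1/T,1]$. Write $d_i=d_i(\alpha_i)$ and

$$
B_i=30\sqrt n\,(d_i+1)K^2\ln(4nT).
$$

**Theorem 2.1 (Polylogarithmic regret).** *If all players use Algorithm 1, then for every player $i$ and every interval $I\subseteq[T]$,*

$$
\mathrm{Reg}_i(I)\le B_i+5\alpha_i|I|.
$$

*In particular, with binary payoffs and $\alpha_i=1/T$, we have $\mathrm{Reg}_i(I)=O(\sqrt n\,(d_i+1)\log^3T)$.*

The last statement is trivial if $n>T^2$, and otherwise $\ln(4nT)=O(\log T)$.

**Remark 2.2 (Real-valued payoffs).** If $d_i(\alpha)\le D\log(2/\alpha)$ with $D\ge1$, the regret is $O(\sqrt n\,D\log^4T)$. If $d_i(\alpha)=O(\alpha^{-p})$, it is $\widetilde O(\sqrt n\,T^{p/(p+1)})$, which improves on $\sqrt T$ for $p<1$. We do not claim that this exponent is optimal.

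**Theorem 2.3 (Adversarial robustness).** *Let $L_i=(d_i+1)\ln(4nT)+1$. With the switching rule of Section 5, Theorem 2.1 still holds in self-play. Against arbitrary feasible payoff vectors, every interval satisfies*

$$
\mathrm{Reg}_i(I)\le B_i+1+2\sqrt{L_iT}+5\alpha_i|I|.
$$

Appendix A removes the need to know $T$ in binary games and gives an efficient version for finite games.

## 3 Optimistic version-space dynamics

Fix a player and suppress its index. We write $\dim$ for $\dim_\alpha$.

### 3.1 States and fractional covers

For nonempty $V\subseteq A$ and $y\in Y$, define

$$
h_V(y)=\sup\bigl\{c\in[0,1]:\ \dim\{a\in V:u(a,y)\ge c\}=\dim V\bigr\},
$$

$$
V_y^+=\{a\in V:u(a,y)>h_V(y)+\alpha\},\qquad V_y^-=\{a\in V:u(a,y)<h_V(y)-2\alpha\}.
$$

Both subsets have lower dimension:

$$
\dim V_y^+\le\dim V-1,\qquad \dim V_y^-\le\dim V-1.\tag{3.1}
$$

The first inequality follows from the definition of $h_V$. For the second, the set $\{a\in V:u(a,y)\ge h_V(y)-\alpha\}$ has dimension $\dim V$. If $V_y^-$ did too, we could join their shattered trees below a root labelled $(y,h_V(y)-3\alpha/2)$. Then $V$ would shatter a tree of depth $\dim V+1$.

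Call a nonempty set $W\subseteq A$ a *state* if some $\mu_W\in\Delta(W)$ satisfies

$$
u(\mu_W,y)\ge h_W(y)-4\alpha\qquad\text{for all }y\in Y.\tag{3.2}
$$

Fix one such $\mu_W$ for each state. Appendix B proves that there are enough states.

**Lemma 3.1 (Fractional cover).** *Every nonempty $V\subseteq A$ has a finitely supported distribution $\pi_V$ on states such that*

$$
\sum_{W\ni a}\pi_V(W)\,\varepsilon^{\dim W}\ge\varepsilon^{\dim V}\qquad\text{for all }a\in V.
$$

By convention, $\pi_\emptyset=\pi_A$. We extend every function $f$ on $A$ to states by $f(W)=\langle\mu_W,f\rangle$, which does not increase its sup norm. For a distribution $r$ and a function $z$ on states, the *tilt* of $r$ by $z$ is

$$
(r\odot z)(W)=\frac{r(W)e^{z(W)}}{\sum_{W'}r(W')e^{z(W')}}.
$$

Note that $(r\odot z)\odot z'=r\odot(z+z')$.

### 3.2 An EMA cascade for the predictor

Let $\mathrm S$ be the backward shift, $\mathrm D=\mathrm{Id}-\mathrm S$, and $\theta=1-1/K$. Define

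$$
\mathrm H=(\mathrm{Id}-\theta\mathrm S)^{-k}\mathrm D^k=\sum_{j\ge0}H_j\mathrm S^j.
$$

Set $v^t=0$ for $t\le0$. The prediction is $\hat v=v-\mathrm H[v]$, and its error is $\xi=\mathrm H[v]$. Since $H_0=1$, the prediction uses only past rounds. Appendix C proves the following bound.

**Lemma 3.2 (Filter bound).** $\displaystyle\sum_{j\ge0}|H_j|(j+1)e^{j/(4K)}\le\Gamma:=10K^{3/2}$.

In particular, for arbitrary payoffs in $[0,1]$,

$$
\|\xi^t\|\le\Gamma,\qquad 2\eta\Gamma\le\tfrac58<\ln2.\tag{3.3}
$$

**Algorithm 1 (Base dynamics).** Initialize $p^1=\pi_A$, and let $b_1,\dots,b_k$ be the zero function on $A$. In round $t$:

1. Set $\hat v^t=\sum_jb_j$ and $q^t=p^t\odot\eta\hat v^t$.
2. Play $x^t=\sum_Wq^t(W)\mu_W$.
3. Observe $v^t$. By any fixed rule, choose $\nu^t\in\Delta(Y)$ with $v^t=u(\cdot,\nu^t)$.
4. Set $w^t=p^t\odot\eta v^t$ and
$$
p^{t+1}=(1-2\varepsilon)\,w^t+\varepsilon\,\pi_A+\varepsilon\sum_Ww^t(W)\,\mathbb E_{y\sim\nu^t}\,\pi_{W_y^+}.
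$$
5. Set $f\leftarrow v^t$. For $j=1,\dots,k$, set $f\leftarrow f-b_j$ and then $b_j\leftarrow b_j+f/K$.

All supports remain finite. The distribution $\nu^t$ need not be the opponents' actual strategy, so the player never has to observe that strategy.

Let $f_j$ be the sequence of values of $f$ after stage $j$ of step 5, with $f_0=v$. Then $(\mathrm{Id}-\theta\mathrm S)f_j=\mathrm Df_{j-1}$ and $\sum_jb_j=v-f_k$. Hence step 1 computes the prediction defined above. We will use two further consequences of the update:

$$
q^t=w^t\odot(-\eta\xi^t),\qquad \|p^{t+1}-w^t\|_1\le4\varepsilon.\tag{3.4}
$$

## 4 Proof of the polylogarithmic regret theorem

Fix an interval $I\subseteq[T]$ and define

$$
E_t=\max_i\|\xi_i^t\|,\qquad E^2=\sum_{t\in I}E_t^2,\qquad \lambda=\sqrt n\,\eta=\frac1{16K^2}.
$$

### 4.1 The potential and prediction bounds imply the theorem

**Lemma 4.1 (Potential bound).** *Run steps 1–4 with any rate $\eta\in(0,1/2]$ and any bounded predictions $\hat v_i^t$, and let $\xi_i^t=v_i^t-\hat v_i^t$. For all feasible payoff vectors,*

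$$
\mathrm{Reg}_i(I)\le\frac{L_i}\eta+5\alpha_i|I|+\frac\eta2\sum_{t\in I}\|\xi_i^t\|^2.
$$

**Lemma 4.2 (Prediction bound).** *Suppose all players use Algorithm 1 and $v_i^t=u_i(\cdot,x_{-i}^t)$ for all $i$ and all $t\in I$. Then $E\le5\Gamma$, whatever payoffs in $[0,1]$ were observed before $I$.*

Together the lemmas give

$$
\mathrm{Reg}_i(I)-5\alpha_i|I|\le16\sqrt n\,K^2L_i+\frac{79K}{\sqrt n}\le B_i.\tag{4.1}
$$

The last step uses $n,K\ge2$ and $\ln(4nT)\ge\ln16$. This proves Theorem 2.1. We prove Lemma 4.1 in Section 4.2 and Lemma 4.2 in Sections 4.3–4.6.

### 4.2 Branching yields the potential bound

Suppress the player index and fix $a\in A$. Define

$$
M^t=\sum_{W\ni a}p^t(W)\,\varepsilon^{\dim W},\qquad Z^t=\sum_Wp^t(W)\,e^{\eta v^t(W)}.
$$

Since $p^t\ge\varepsilon\pi_A$, Lemma 3.1 gives $\varepsilon^{d+1}\le M^t\le1$ for all $t$.

For a state $W\ni a$, let $m_W=\nu^t\{y:a\in W_y^+\}$. For every $y$,

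$$
u(a,y)\le h_W(y)+\alpha+\mathbf 1\{a\in W_y^+\}.
$$

Averaging over $\nu^t$ and using (3.2), we get

$$
v^t(W)+m_W\ge v^t(a)-5\alpha.\tag{4.2}
$$

If $a\in W_y^+$, then Lemma 3.1 and (3.1) give $\sum_{W'\ni a}\pi_{W_y^+}(W')\varepsilon^{\dim W'}\ge\varepsilon^{\dim W-1}$. The extra factor $1/\varepsilon$ cancels the branching rate, so step 4 implies

$$
M^{t+1}\ge\sum_{W\ni a}w^t(W)\,\varepsilon^{\dim W}(1-2\varepsilon+m_W).
$$

For $m\in[0,1]$ and $\eta\le1/2$, we have $1-2\varepsilon+m\ge(1-2\varepsilon)(1+m)\ge(1-2\varepsilon)e^{\eta m}$. Substituting the definition of $w^t$ and using (4.2),

$$
Z^tM^{t+1}\ge(1-2\varepsilon)\,e^{\eta(v^t(a)-5\alpha)}M^t.
$$

Take logarithms and sum over $I$. Since $-|I|\ln(1-2\varepsilon)\le4\varepsilon T\le1$,

$$
\eta\sum_{t\in I}\bigl(v^t(a)-5\alpha\bigr)\le\sum_{t\in I}\ln Z^t+(d+1)\ln(1/\varepsilon)+1.\tag{4.3}
$$

On the other hand, the definition of $w^t$ gives the identity

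$$
\ln Z^t=\eta\langle q^t,v^t\rangle-\mathrm{KL}(q^t\|p^t)+\mathrm{KL}(q^t\|w^t).
$$

Because $w^t=q^t\odot\eta\xi^t$, Hoeffding's lemma yields

$$
\mathrm{KL}(q^t\|w^t)=\ln\langle q^t,e^{\eta\xi^t}\rangle-\eta\langle q^t,\xi^t\rangle\le\tfrac12\eta^2\|\xi^t\|^2.
$$

Also $\langle q^t,v^t\rangle=\langle x^t,v^t\rangle$. Substituting into (4.3) and taking the supremum over $a$ proves Lemma 4.1. ∎

### 4.3 Dimension-free bounds for tilts

Fix a profile $r=(r_j)$ of finitely supported distributions on states. A *score* is a tuple $z=(z_j)$ of functions $z_j:\operatorname{supp}r_j\to\mathbb C$, so scores form a finite-dimensional space. For $a\in A_i$, let

$$
\varphi_{i,a}(z)=\sum_{(W_j)_{j\ne i}}u_i\bigl(a,(\mu_{W_j})_{j\ne i}\bigr)\prod_{j\ne i}(r_j\odot z_j)(W_j).
$$

For real $z$, this is the payoff of $a$ when the opponents use the tilted weights. Write $\mathcal T_\sigma=\{z:\|\operatorname{Im}z\|<\sigma\}$, $\rho=1/\sqrt n$, and $\operatorname{osc}z=\sup z-\inf z$.

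**Lemma 4.3.**

*(a) For real scores, $|\varphi_{i,a}(z)-\varphi_{i,a}(z')|\le\frac{\sqrt n}2\|z-z'\|$.*

*(b) On $\mathcal T_\rho$, the function $\varphi_{i,a}$ is holomorphic and $|\varphi_{i,a}|\le2$.*

*(c) For two distributions $s,s'$ on one player's states and a bounded real function $z$, $\|s\odot z-s'\odot z\|_1\le2e^{\operatorname{osc}z}\|s-s'\|_1$.*

*Proof.* (a) The derivative in direction $\zeta$ is the covariance of a $[0,1]$-valued variable with $\sum_{j\ne i}\zeta_j(W_j)$, under the product of the tilted weights. The summands are independent, so the two standard deviations are at most $1/2$ and $\sqrt n\|\zeta\|$.

(b) On $\mathcal T_\rho$,

$$
\operatorname{Re}\sum_Wr_j(W)e^{z_j(W)}\ge\cos\rho\sum_Wr_j(W)\bigl|e^{z_j(W)}\bigr|.
$$

Thus no denominator vanishes, and $\|r_j\odot z_j\|_1\le1/\cos\rho$. Finally, $(\cos\rho)^n\ge(1-\frac1{2n})^n\ge\frac12$.

(c) Shift $z$ so that $1\le e^z\le e^{\operatorname{osc}z}$. The unnormalized vectors $se^z$ and $s'e^z$ have mass at least one and are at distance at most $e^{\operatorname{osc}z}\|s-s'\|_1$. Normalizing at most doubles this distance. ∎

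### 4.4 A backward clairvoyant trajectory

Fix $t\in I$ and take $r=w^t$ in Section 4.3. Define a map $\Phi$ from scores to scores by $\Phi(z)_i(W)=\mathbb E_{a\sim\mu_W}\varphi_{i,a}(z)$. It is holomorphic on $\mathcal T_\rho$, where $\|\Phi\|\le2$. For all integers $s\le t$, define

$$
z^t=0,\qquad z^{s-1}=z^s-\eta\Phi(z^s),\qquad \bar v_i^s(a)=\varphi_{i,a}(z^s)\in[0,1].
$$

Then $z^s=-\eta\sum_{\tau=s+1}^t\bar v^\tau$. Read forward in time, the weights $w^t\odot z^s$ follow multiplicative weights with exact knowledge of the current payoff. This trajectory depends on $t$ and is used only in the proof.

**Lemma 4.4.** *For every player $i$, $\|\mathrm H[\bar v_i]^t\|\le2\cdot4^{-k}$.*

*Proof.* Let $(\mathcal Lf)(z)=f(z)-f(z-\eta\Phi(z))$. Then $(\mathrm D^k\bar v_i)^s(a)=(\mathcal L^k\varphi_{i,a})(z^s)$.

Suppose $f$ is holomorphic and $|f|\le C$ on $\mathcal T_\sigma$, where $\rho/K<\sigma\le\rho$. Take $z\in\mathcal T_{\sigma-\rho/K}$. For complex $\omega$ with $|\omega|\le\rho/(2\eta K)=8K$, the point $z-\omega\eta\Phi(z)$ lies in $\mathcal T_\sigma$. On this disk, the function

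$$
\omega\mapsto f(z)-f(z-\omega\eta\Phi(z))
$$

is holomorphic, vanishes at zero, and is bounded by $2C$. The Schwarz lemma at $\omega=1$ gives $|\mathcal Lf(z)|\le C/(4K)$. Moreover, $\mathcal Lf$ is holomorphic on $\mathcal T_{\sigma-\rho/K}$.

Apply this $k$ times, starting from Lemma 4.3(b). We get $|\mathcal L^k\varphi_{i,a}|\le2(4K)^{-k}$ on $\mathcal T_{\rho/K}$, which contains all real scores. The operator $(\mathrm{Id}-\theta\mathrm S)^{-k}$ has nonnegative coefficients summing to $K^k$, and the claim follows. ∎

### 4.5 Comparing actual play with the reference

For $t\in I$ and $j\ge0$, let

$$
\delta_j(t)=\max_i\|v_i^{t-j}-\bar v_i^{t-j}\|,
$$

where $\bar v$ is the trajectory started at $t$. We always have $\delta_j(t)\le1$.

**Lemma 4.5.** *If $t\in I$ and $t-j\in I$, then*

$$
\delta_j(t)\le\frac\lambda2\Bigl(E_{t-j}+\sum_{l<j}\delta_l(t)\Bigr)+\frac{2j\,e^{\eta j}}T.
$$

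*Proof.* Put $s=t-j$. For each player and each $\tau\in\{s,\dots,t\}$, let

$$
Q_\tau=w^\tau\odot\Bigl(-\eta\xi^s-\eta\sum_{l=s+1}^\tau v^l\Bigr).
$$

By (3.4), $Q_s=q^s$. For $\tau>s$, the identity $w^\tau=p^\tau\odot\eta v^\tau$ shows that $Q_\tau$ and $Q_{\tau-1}$ are the tilts of $p^\tau$ and $w^{\tau-1}$ by the same function, namely $-\eta\xi^s-\eta\sum_{l=s+1}^{\tau-1}v^l$. By (3.3), its oscillation is at most $\eta j+\ln2$. Lemma 4.3(c) and (3.4) then give

$$
\|Q_\tau-Q_{\tau-1}\|_1\le16\varepsilon e^{\eta j},\qquad\text{so}\qquad\|Q_t-q^s\|_1\le16\varepsilon j\,e^{\eta j}.
$$

Since $s\in I$, the vector $v_i^s$ is the payoff against the opponents' weights $q^s$. Replacing each opponent's $q^s$ by its $Q_t$ changes this payoff by at most $\frac n2\cdot16\varepsilon je^{\eta j}=2je^{\eta j}/T$.

Now $Q_t$ and $w^t\odot z^s$ are tilts of the same distribution $w^t$. Their scores differ by

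$$
\eta\xi^s+\eta\sum_{l=s+1}^t(v^l-\bar v^l),
$$

which has norm at most $\eta\bigl(E_s+\sum_{l<j}\delta_l(t)\bigr)$. Lemma 4.3(a) completes the proof. ∎

### 4.6 Combining the bounds proves the prediction bound

Let $X_j^2$ be the sum of $\delta_j(t)^2$ over those $t\in I$ with $t-j\in I$. For any such $t$ and any $l<j$, we also have $t-l\in I$. Lemma 4.5 and Minkowski's inequality therefore give

$$
X_j\le\frac\lambda2\Bigl(E+\sum_{l<j}X_l\Bigr)+2j\,e^{\eta j}.
$$

The quantity $\lambda E/2+2je^{\eta j}$ is nondecreasing in $j$, so induction yields

$$
X_j\le\Bigl(\frac{\lambda E}2+2je^{\eta j}\Bigr)\Bigl(1+\frac\lambda2\Bigr)^j\le\Bigl(\frac{\lambda E}2+2j\Bigr)e^{j/(4K)}.
$$

The last step uses $\eta+\lambda/2\le1/(4K)$. At most $j$ rounds $t\in I$ have $t-j\notin I$, and hence

$$
\Bigl(\sum_{t\in I}\delta_j(t)^2\Bigr)^{1/2}\le X_j+\sqrt j.
$$

Write $\xi_i^t=\mathrm H[\bar v_i]^t+\sum_jH_j(v_i^{t-j}-\bar v_i^{t-j})$. By Lemma 4.4,

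$$
E_t\le2\cdot4^{-k}+\sum_j|H_j|\,\delta_j(t).
$$

Take the $\ell^2$ norm over $t\in I$ and apply Lemma 3.2:

$$
E\le2\sqrt T\,4^{-k}+\sum_j|H_j|\bigl(X_j+\sqrt j\bigr)\le1+3\Gamma+\frac{\lambda\Gamma}2E.
$$

Here $\lambda\Gamma/2=5/(16\sqrt K)\le1/4$, and $E$ is finite by (3.3). Thus $E\le\frac43(1+3\Gamma)\le5\Gamma$. This proves Lemma 4.2 and completes the proof of Theorem 2.1. ∎

## 5 Adversarial robustness via a switching rule

We use the familiar device of monitoring a self-play certificate (see Daskalakis et al., 2021; Mai, 2026).

**Switching rule.** Player $i$ runs Algorithm 1 until the first round $\tau$ with $\sum_{t\le\tau}\|\xi_i^t\|^2>25\Gamma^2$. From round $\tau+1$ on, it restarts steps 1–4 with zero predictions and rate $\eta'=\min\{1/2,\sqrt{L_i/T}\}$.

*Proof of Theorem 2.3.* In self-play, consider the first round $\tau$ at which any player crosses the threshold. All players follow Algorithm 1 through that round, so the crossing contradicts Lemma 4.2 on $[1,\tau]$. Hence nobody switches.

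Against an adversary, split $I$ into the rounds before $\tau$, round $\tau$, and the rounds after it. Regret is subadditive over these parts, and their scale terms sum to at most $5\alpha_i|I|$. By Lemma 4.1 and the calculation in (4.1), the first part contributes at most $B_i$ in addition. Round $\tau$ contributes at most one.

In the last part, $\|\xi_i^t\|\le1$. If $T\ge4L_i$, Lemma 4.1 bounds its additional contribution by $L_i/\eta'+\eta'T/2\le2\sqrt{L_iT}$. Otherwise its regret is at most $T\le2\sqrt{L_iT}$. ∎

## References

- O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.
- N. Alon, O. Ben-Eliezer, Y. Dagan, S. Moran, M. Naor, E. Yogev. Adversarial laws of large numbers and optimal regret in online classification. *STOC*, 2021.
- A. Assos, I. Attias, Y. Dagan, C. Daskalakis, M. Fishelson. Online learning and solving infinite games with an ERM oracle. *COLT*, 2023.
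- S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. *COLT*, 2009.
- G. Benettin, A. Giorgilli. On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms. *J. Stat. Phys.*, 1994.
- Z. Chase, I. Mehalel. Optimal randomized proper online learning. arXiv:2609.21445, 2026.
- Y. Dagan, N. Eisen, L. Erez, T. Koren. Optimistic Hedge in general-sum games: Fundamental limits and regret bounds via temporal approximation. arXiv:2611.07078, 2026.
- A. Daniely, A. Gonen, S. Shalev-Shwartz. Strongly adaptive online learning. *ICML*, 2015.
- C. Daskalakis, M. Fishelson, N. Golowich. Near-optimal no-regret learning in general games. *NeurIPS*, 2021.
- C. Daskalakis, N. Golowich. Fast rates for nonparametric online learning: From realizability to learning in games. *STOC*, 2022. arXiv:2111.08911.
- G. Farina, I. Anagnostides, H. Luo, C.-W. Lee, C. Kroer, T. Sandholm. Near-optimal no-regret learning dynamics for general convex games. *NeurIPS*, 2022.
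- B. Ghazi, N. Golowich, R. Kumar, P. Manurangsi. Sample-efficient proper PAC learning with approximate differential privacy. *STOC*, 2021.
- J. Ha. A logarithmic regret bound for Optimistic Hedge in general-sum games. arXiv:2609.19677, 2026.
- J. Ha, H. Luo. Cautiously adaptive Optimistic Hedge in general-sum games: Constant regret and (doubly) exponential improvement. arXiv:2611.41020, 2026.
- S. Hanneke, R. Livni, S. Moran. Online learning with simple predictors and a combinatorial characterization of minimax in 0/1 games. *COLT*, 2021.
- E. Hazan, C. Seshadhri. Efficient learning algorithms for changing environments. *ICML*, 2009.
- M. Herbster, M. Warmuth. Tracking the best expert. *Machine Learning*, 1998.
- N. Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Machine Learning*, 1988.
- M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.
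- T. Mai. Constant swap regret in general-sum games via two-scale higher-order optimism. arXiv preprint, September 2026.
- G. Piliouras, R. Sim, S. Skoulakis. Beyond time-average convergence: Near-optimal uncoupled online learning via clairvoyant multiplicative weights update. *NeurIPS*, 2022.
- A. Rakhlin, K. Sridharan. Optimization, learning, and games with predictable sequences. *NeurIPS*, 2013.
- A. Rakhlin, K. Sridharan, A. Tewari. Online learning via sequential complexities. *JMLR*, 2015.
- A. Soleymani, G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.
- V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.

## A Supplementary consequences

### A.1 Coarse correlated equilibria

Under the finitely supported distribution $|I|^{-1}\sum_{t\in I}\bigotimes_ix_i^t$, the supremum of player $i$'s gain from a fixed deviation is $\mathrm{Reg}_i(I)/|I|$, by multilinearity. In binary games with $\alpha_i=1/T$, every interval therefore gives a CCE with error at most $(\max_iB_i+5)/|I|$.

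### A.2 Unknown horizon

In a binary game, let all players restart Algorithm 1 on epochs of lengths $T_j=2^{2^j}$, $j\ge0$, with scale $1/T_j$. Every epoch that meets $[1,t]$ has $T_j\le\max\{2,t^2\}$, and $\log^3T_j$ grows geometrically in $j$. Summing Theorem 2.1 over epochs gives

$$
\mathrm{Reg}_i(I)=O\bigl(\sqrt n\,(d_i+1)\log^3(t+1)\bigr)\qquad\text{for all }t\text{ and all }I\subseteq[1,t].
$$

### A.3 Finite games

Suppose each player has at most $m$ actions. Use the actions themselves as states, start from the uniform distribution $\mathsf U$, and replace the update of $p$ in step 4 by $p^{t+1}=(1-2\varepsilon)w^t+2\varepsilon\mathsf U$. This takes $O(m\log T)$ operations per round and needs no knowledge of $u_i$.

Section 4.2 applies with $M^t=p^t(a)\in[\varepsilon/m,1]$ and no scale term. The proof of Lemma 4.2 uses the update only through (3.4), which still holds. Hence

$$
\mathrm{Reg}_i(I)\le30\sqrt n\,K^2\ln(4nmT).
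$$

Lemma 4.2 allows arbitrary earlier payoffs. So if the game changes at unknown times, this bound holds on every interval during which it stays fixed.

## B Minimax and the fractional cover

We use one external result, from Rakhlin, Sridharan and Tewari (2015). Let $\mathcal G$ be a class of functions $Y\to[-1,1]$ with finite sequential fat-shattering dimension at every scale. Then

$$
\lim_{N\to\infty}\ \sup_{\mathbf y}\ \mathbb E_\sigma\sup_{g\in\mathcal G}\frac1N\sum_{l=1}^N\sigma_l\,g\bigl(\mathbf y_l(\sigma_1,\dots,\sigma_{l-1})\bigr)=0,\tag{B.1}
$$

where $\mathbf y$ ranges over $Y$-valued binary trees of depth $N$ and the $\sigma_l$ are independent uniform signs.

Versions of the next lemma are due to Hanneke et al. (2021) and Daskalakis and Golowich (2022). We prove the form that we need.

**Lemma B.1 (Minimax).** *Let $G:V\times Y\to[-1,1]$, and suppose $\{G(a,\cdot):a\in V\}$ has finite sequential fat-shattering dimension at every scale. Then*

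$$
\inf_{\mu\in\Delta(V)}\sup_{y\in Y}G(\mu,y)=\sup_{P\in\Delta(Y)}\inf_{a\in V}G(a,P).
$$

*Proof.* The left side is at least the right side. Suppose that two numbers $\beta<\gamma$ lie strictly between them.

The minimax theorem holds when one player has finitely many actions. So for every finite $V_0\subseteq V$, some $P$ has $G(a,P)\ge\gamma$ on $V_0$. Likewise, for every finite $Y_0\subseteq Y$, some $\mu$ has $G(\mu,y)\le\beta$ on $Y_0$. Choose $\mu_0,P_1,\mu_1,P_2,\dots$ in turn, each against the union of the other side's earlier supports. Then

$$
G(\mu_s,P_t)\ge\gamma\quad(s<t),\qquad G(\mu_s,P_t)\le\beta\quad(s\ge t).
$$

Draw $s$ uniformly from $\{0,\dots,2^N-1\}$ and locate it by binary search. Let the $l$th test be "$s<t_l$", and set $\sigma_l=1$ if it succeeds and $\sigma_l=-1$ otherwise. The signs are independent and uniform, and $t_l$ depends only on the earlier signs. For every $l$,

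$$
\sigma_l\Bigl(G(\mu_s,P_{t_l})-\frac{\beta+\gamma}2\Bigr)\ge\frac{\gamma-\beta}2.
$$

Since $\mathbb E\sigma_l=0$, it follows that $\mathbb E_\sigma\sup_a\sum_l\sigma_lG(a,P_{t_l})\ge N(\gamma-\beta)/2$.

At each node of the search tree, replace its distribution $P_t$ by an independent sample from it. By Jensen's inequality, some resulting $Y$-valued tree satisfies the same lower bound. This contradicts (B.1) for large $N$. ∎

*Proof of Lemma 3.1.* We use induction on $\dim V$. If $V$ is a state, let $\pi_V$ be the point mass at $V$.

Otherwise, put $G(a,y)=h_V(y)-u(a,y)$ for $a\in V$. Negating a class and adding a fixed function do not change its dimensions, so Lemma B.1 applies. Since $V$ is not a state, $\inf_\mu\sup_yG(\mu,y)\ge4\alpha$. Hence some $P\in\Delta(Y)$ has $G(a,P)\ge3\alpha$ for every $a\in V$.

We have $G\le1$ everywhere, and $G(a,y)\le2\alpha$ unless $a\in V_y^-$. Therefore

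$$
P\{y:a\in V_y^-\}\ge\alpha\ge\varepsilon\qquad\text{for all }a\in V.\tag{B.2}
$$

If $\dim V=0$, every $V_y^-$ is empty by (3.1), which contradicts (B.2). So sets of dimension zero are states, and this gives the base case.

In general, condition $P$ on $V_y^-\ne\emptyset$, which preserves (B.2), and set $\pi_V=\mathbb E_{y\sim P}\,\pi_{V_y^-}$. This distribution is finitely supported. By (3.1) and the induction hypothesis,

$$
\sum_{W\ni a}\pi_V(W)\,\varepsilon^{\dim W}\ge P\{y:a\in V_y^-\}\,\varepsilon^{\dim V-1}\ge\varepsilon^{\dim V}.\qquad∎
$$

## C The filter bound

*Proof of Lemma 3.2.* The generating function

$$
\sum_jH_j\omega^j=\Bigl(\frac{1-\omega}{1-\theta\omega}\Bigr)^k
$$

is holomorphic for $|\omega|<1/\theta$. On the circle $|\omega|=\theta^{-1/2}$,

$$
|1-\theta\omega|^2=1+\theta-2\theta\operatorname{Re}\omega=\theta\,|1-\omega|^2.
$$

Parseval's identity on this circle gives

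$$
\sum_jH_j^2\,\theta^{-j}=\theta^{-k}=(1+1/k)^k\le e.
$$

Put $x=e^{-1/(2K)}$. Then $\theta e^{1/(2K)}\le x$ and $1/(1-x)\le2K+1\le5K/2$. By Cauchy–Schwarz,

$$
\Bigl(\sum_j|H_j|(j+1)e^{j/(4K)}\Bigr)^2\le e\sum_j(j+1)^2x^j=\frac{e\,(1+x)}{(1-x)^3}\le2e\Bigl(\frac{5K}2\Bigr)^3<100K^3.\qquad∎
$$
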